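\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\be}{\bar{\eta}}
\newcommand{\Trs}{{\rm Tr}_s}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\head}[1]{\bigskip\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\sub}[1]{\bigskip{\bf #1}\par\medskip}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\rf}[1]{\smallskip\noindent[#1]\ }
\title{$\eta$-invariant, Bott periodicity and spin bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A formula of Zhang gives the reduced $\eta$ invariant of a twisted Dirac operator, mod $\Z$, as the integral of a Chern-Simons current over a sphere. We give a short proof of this formula, and of the Bismut-Zhang localization formula behind it. The difference of the two sides is a bordism invariant which does not change under multiplication by the Bott class of $S^2$, and repeated multiplication by this class kills every odd dimensional cycle. The only analysis used is the Atiyah-Patodi-Singer theorem and a separation of variables.
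\end{abstract}

\head{\S 1. Introduction}

The boundary term in the index theorem of Atiyah, Patodi and Singer [APS] is a spectral invariant, the $\eta$ invariant. To fix notation, take a closed Riemannian spin manifold $M$ of odd dimension and a Hermitian vector bundle $E$ on $M$ with a Hermitian connection. Write $D^E$ for the twisted Dirac operator, and $\eta(D^E)$ for the value at $s=0$ of the meromorphic continuation of $\sum{\rm sgn}(\lambda)|\lambda|^{-s}$, the sum being over the nonzero eigenvalues of $D^E$. The reduced $\eta$ invariant is
$$\be(D^E)={\textstyle\frac12}\left(\dim\ker D^E+\eta(D^E)\right).\eqno(1.1)$$
Throughout, $\equiv$ means congruence mod $\Z$. Note that $\be(-D^E)\equiv-\be(D^E)$.

If $M$ bounds a compact spin manifold $\widehat M$ and $E$ extends to a bundle $\widehat E$, then the theorem of [APS] gives
$$\be(D^E)\equiv\int_{\widehat M}\Ah(T\widehat M,\nabla^{T\widehat M})\,\ch(\widehat E,\nabla^{\widehat E}).\eqno(1.2)$$
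Here $\nabla^{T\widehat M}$ and $\nabla^{\widehat E}$ may be any connections whose restrictions to $M$ are $d\oplus\nabla^{TM}$ and $\nabla^E$, where $\nabla^{TM}$ is the Levi-Civita connection. Indeed, by Chern-Weil transgression and Stokes' formula, the integral depends only on these restrictions. As in [Z], the sign conventions for spinors are those for which (1.2) holds with the Stokes orientation of the boundary.

Zhang [Z, Theorem 2.3] found a formula for $\be(D^E)$ mod $\Z$ which needs no $\widehat M$. One embeds $M$ in a sphere and integrates a Chern-Simons current there. He deduced it from the localization formula of Bismut and Zhang [BZ], whose proof rests on the estimates of Bismut and Lebeau [BL]. In [Z, Section 3] he gave a second proof, for certain embeddings, based on the mod $k$ index theorem of Freed and Melrose [FM]. Feng, Xu and Zhang [FXZ] extended this to all embeddings by proving a Riemann-Roch formula for Chern-Simons currents under successive embeddings. On this second route the analytic localization is contained in the mod $k$ theorem, which is itself an embedding formula for indices of boundary value problems. For versions in differential $K$-theory and for families, see [K], [FL] and [L].

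The aim of this note is to show that no analytic localization is needed. Let $H$ be the difference of the two sides of the localization formula. By (1.2), $H$ is a bordism invariant. Passing to $k$ copies which bound, as in [Z], shows only that $kH=0$, and the mod $k$ theorem is what allows one to divide by $k$. We multiply by $S^2$ and its Bott class instead. This operation does not change $H$, so nothing has to be divided afterwards. Inverting it turns the relevant bordism groups into odd $K$-homology groups of classifying spaces of compact connected Lie groups, and these are zero. All embeddings are treated at once, without the mod $k$ theorem, successive embeddings or adiabatic limits.

Several ingredients have a history. The invariant $H$ and the argument of Lemma 3.2 come from [FXZ, Section 3.1], and the computation in Lemma 3.1 appears there and in [Z, Section 3]. Combining bordism invariance with multiplicativity is the plan of the first proof of the Atiyah-Singer theorem [P]. The passage from bordism to $K$-theory goes back to Conner and Floyd [CF], and was carried out for spin bordism by Hopkins and Hovey [HH]; their theorems are not used here. Simons and Sullivan [SS] describe $\eta$ invariants of stably almost complex manifolds by fillings, and Bunke [Bu] relates $\eta$ invariants to the $K$-homology of Thom spectra. Lemma 3.5 is a known fact, which we prove by the splitting principle in the manner of Atiyah [A]. Our contribution is the way Lemma 3.4 and Proposition 3.6 together replace the localization.

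Section 2 sets up the two formulas and reduces Zhang's formula to the localization formula. The latter is proved in Section 3.

\head{\S 2. The localization formula and the formula on the sphere}

Direct images are described in a), and their Chern-Simons currents in b). The two theorems are stated in c) and d).

\sub{a). Geometric direct images}

By a {\it super bundle} $(\xi,\nabla^\xi,V)$ we mean a $\Z_2$-graded Hermitian bundle $\xi=\xi_+\oplus\xi_-$, with a Hermitian connection preserving the grading and an odd self-adjoint endomorphism $V$. It is {\it acyclic} where $V$ is invertible. Reversing the grading gives a super bundle $\xi^{\rm op}$.

Let $X$ be a compact spin manifold, and let $Y\subset X$ be a compact spin submanifold of codimension $2l>0$. If $X$ has a boundary, we require that $Y$ meet it transversally, with $\partial Y=Y\cap\partial X$. The normal bundle $\pi:N\to Y$ has an induced spin structure. Give it a Euclidean metric and a Euclidean connection $\nabla^N$. Fix a tubular neighborhood, which identifies $N_\varepsilon=\{Z\in N:|Z|<\varepsilon\}$ with a neighborhood of $Y$ for small $\varepsilon$, compatibly with the boundaries.

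Let $\mu$ be a Hermitian bundle on $Y$ with a Hermitian connection $\nabla^\mu$. Let $S^*(N)$ be the dual of the spinor bundle of $N$. Denote by $\tau^{N*}$ its grading operator and by $\tilde c(Z)$ the transpose of Clifford multiplication by $Z$. The {\it model} is the super bundle on the total space of $N$ given by
$$\sigma=\pi^*(S^*(N)\otimes\mu),\qquad \nabla^\sigma=\pi^*\nabla^{S^*(N)\otimes\mu},\qquad v(Z)=\tau^{N*}\tilde c(Z).\eqno(2.1)$$
It satisfies $v(Z)^2=|Z|^2$.

A {\it geometric direct image} of $\mu$ is a super bundle on $X$ which is acyclic on $X\setminus Y$ and which, on some $N_\varepsilon$, is the orthogonal direct sum of the model and an acyclic super bundle. This includes all the direct images used in [Z].

Such objects exist, by the construction of Atiyah and Hirzebruch [AH]. Choose $F$ on $Y$ so that $(S^*_-(N)\otimes\mu)\oplus F$ is trivial of constant rank, and put $\xi_\pm=\sigma_\pm\oplus\pi^*F$ near $Y$. Then $\xi_-$ extends trivially to $X$. Off $Y$, the map $v\oplus{\rm Id}$ identifies $\xi_+$ with $\xi_-$, so $\xi_+$ and this map extend as well. Extend the metrics and connections from a smaller neighborhood of $Y$, and let $V$ be the sum of the extended map and its adjoint.

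\sub{b). The Chern-Simons current}

Let $\varphi$ multiply forms of degree $q$ by $(2\pi i)^{-q/2}$. For a super bundle and $t\geq0$, let $C_t=\nabla^\xi+tV$ be Quillen's superconnection, and set
$$\omega_t=\varphi\,\Trs\left[e^{-C_t^2}\right],\qquad \alpha_t=\frac1{\sqrt{2\pi i}}\,\varphi\,\Trs\left[Ve^{-C_t^2}\right].\eqno(2.2)$$
Then $\omega_0=\ch(\xi_+,\nabla^{\xi_+})-\ch(\xi_-,\nabla^{\xi_-})$, and $\partial_t\omega_t=-d\alpha_t$ by [Q]. The Chern-Simons current of a geometric direct image is
$$\gamma^{\xi,V}=\int_0^{+\infty}\alpha_t\,dt.\eqno(2.3)$$
This is [Z, (2.9)], written in the variable $t=\sqrt T$. The next lemma is a form of [BZ, Theorem 1.4], which is elementary in our setting.

\stm{Lemma 2.1} {\it The integral (2.3) converges in $L^1$. For every closed even form $\Theta$ on $X$,
$$\int_X\Theta\,\omega_0-\int_Y\Theta\,\Ah^{-1}(N,\nabla^N)\,\ch(\mu,\nabla^\mu)=\int_{\partial X}\Theta\,\gamma^{\xi,V},\eqno(2.4)$$
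where the current on the right is that of the restriction of $\xi$ to $\partial X$.}

\medskip
{\it Proof}. On a compact set where a super bundle is acyclic, its forms $\omega_t$ and $\alpha_t$ are $O(e^{-ct^2})$ for some $c>0$. So only the model matters as $t\to+\infty$. In a local orthonormal frame of $N$, write $v(Z)=\sum Z^jv_j$. For the model,
$$C_t^2=t^2|Z|^2+t\sum_{j=1}^{2l}\theta^jv_j+\pi^*R,$$
where the one-forms $\theta^j$ are the components of $\nabla^NZ$ and $R$ is the curvature of $S^*(N)\otimes\mu$. The $v_j$ are odd and $R$ is even. Hence a nonzero term of $\alpha_t$ contains an odd number of the $\theta^j$, and so at most $2l-1$ of them. For $t\geq1$ this gives
$$|\alpha_t|\leq C\,t^{2l-1}|Z|\,e^{-t^2|Z|^2}\quad\mbox{on }N_\varepsilon.$$
Thus $\|\alpha_t\|_{L^1}=O(t^{-2})$, and (2.3) converges. The same holds on $\partial X$.

For the model we also have $\omega_t=h_t^*\omega_1$, where $h_t(Z)=tZ$. The form $\omega_1$ has Gaussian decay along the fibers, so by dominated convergence
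$$\int_{N_\varepsilon}\Theta\,\omega_t=\int_{N_{t\varepsilon}}(h_{1/t}^*\Theta)\,\omega_1\ \longrightarrow\ \int_Y\Theta\,\pi_*\omega_1.$$
The fiber integral is a finite dimensional Gaussian integral computed by Mathai and Quillen [MQ, \S4]. In the conventions (2.1), (2.2), their formula reads
$$\pi_*\omega_1=\Ah^{-1}(N,\nabla^N)\,\ch(\mu,\nabla^\mu).$$
Now (2.4) follows by letting $t\to+\infty$ in Stokes' formula
$$\int_X\Theta\,(\omega_0-\omega_t)=\int_{\partial X}\Theta\int_0^t\alpha_s\,ds.\eqno{\rm Q.E.D.}$$

\sub{c). The localization formula}

Assume now that $X$ and $Y$ are closed and odd dimensional, and that $X$ has a Riemannian metric for which $Y$ is totally geodesic. Such metrics always exist: average any metric near $Y$ under $Z\mapsto-Z$. We give $TY$ and $N$ the induced metrics and connections, so that
$$\nabla^{TX}|_Y=\nabla^{TY}\oplus\nabla^N.\eqno(2.5)$$
The following is the Bismut-Zhang formula [BZ] in the setting of [Z, Theorem 2.1].

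\stm{Theorem 2.2} {\it Every geometric direct image $(\xi,\nabla^\xi,V)$ of $\mu$ satisfies}
$$\be(D^{\xi_+})-\be(D^{\xi_-})\equiv\be(D^\mu)+\int_X\Ah(TX,\nabla^{TX})\,\gamma^{\xi,V}.\eqno(2.6)$$

\sub{d). Zhang's formula}

Take $X=S^{2n-1}$, with any embedding of $Y$ and any metric as in c), and let $\xi$ be a geometric direct image of $\mu$. The bundles $\xi_\pm$ have the same rank, and $\widetilde K(S^{2n-1})=0$. So for some trivial bundle $\theta$, the bundles $\xi'_\pm=\theta\oplus\xi_\pm$ are isomorphic. Give $\theta$ a Hermitian metric and a Hermitian connection, and choose any invertible odd self-adjoint endomorphism $W$ of $\xi'$. As in [Z, (2.17)], form the direct sum of super bundles
$$\widetilde\xi=\xi\oplus(\xi')^{\rm op},\qquad\widetilde V=V\oplus W.\eqno(2.7)$$

\stm{Theorem 2.3} (Zhang [Z, Theorem 2.3]) {\it For all these choices,}
$$\be(D^\mu)\equiv-\int_{S^{2n-1}}\Ah(TS^{2n-1},\nabla^{TS^{2n-1}})\,\gamma^{\widetilde\xi,\widetilde V}.\eqno(2.8)$$

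{\it Proof}. Since $(\xi')^{\rm op}$ is acyclic, $\widetilde\xi$ is a geometric direct image of $\mu$. As Hermitian bundles with connection, $\widetilde\xi_+$ and $\widetilde\xi_-$ are both $\xi_+\oplus\xi_-\oplus\theta$. So the left side of (2.6) vanishes for $\widetilde\xi$, and (2.8) follows from Theorem 2.2.\quad Q.E.D.

\head{\S 3. A bordism proof of Theorem 2.2}

In the situation of Section 2c), put
$$H=\be(D^{\xi_+})-\be(D^{\xi_-})-\be(D^\mu)-\int_X\Ah(TX,\nabla^{TX})\,\gamma^{\xi,V}\ \in\ {\bf C}/\Z.\eqno(3.1)$$
This is additive under disjoint unions and under direct sums of pairs $(\mu,\xi)$. It changes sign when the orientations of $X$ and $Y$ are reversed. We show in a) that $H$ is a bordism invariant, and in b) that it is unchanged by the Bott class. Part c) is purely topological, and d) concludes that $H=0$.

\sub{a). Bordism invariance}

\stm{Lemma 3.1} {\it Suppose that $X,Y,\mu,\xi$, together with the metric and connection of $N$ and the tubular neighborhood, are the boundary values of data $\widehat X,\widehat Y,\widehat\mu,\widehat\xi$ as in Section 2a). Then $H=0$.}

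\medskip
{\it Proof}. Let $\widehat N$ be the normal bundle of $\widehat Y$. Write $T\widehat X|_X=\R\oplus TX$, using a transverse vector field which is tangent to $\widehat Y$ along $Y$. Extend the splitting $TX|_Y=TY\oplus N$ to a splitting $T\widehat X|_{\widehat Y}=T\widehat Y\oplus\widehat N$, and extend $d\oplus\nabla^{TY}$ to a connection $\nabla^{T\widehat Y}$.

By (2.5), the connection $d\oplus\nabla^{TX}$ over $X$ and the connection $\nabla^{T\widehat Y}\oplus\nabla^{\widehat N}$ over $\widehat Y$ agree over the transverse intersection $X\cap\widehat Y=Y$. They therefore have a common extension $\nabla^{T\widehat X}$. For $\Theta=\Ah(T\widehat X,\nabla^{T\widehat X})$ we have
$$\Theta|_X=\Ah(TX,\nabla^{TX}),\qquad \Theta|_{\widehat Y}\,\Ah^{-1}(\widehat N,\nabla^{\widehat N})=\Ah(T\widehat Y,\nabla^{T\widehat Y}).$$
Apply (2.4) on $\widehat X$. By (1.2), the two integrals on its left side are congruent to $\be(D^{\xi_+})-\be(D^{\xi_-})$ and to $\be(D^\mu)$. Its right side is the integral in (3.1).\quad Q.E.D.

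\stm{Lemma 3.2} {\it With the other data fixed, $H$ does not depend on the geometric direct image $\xi$.}

\medskip
{\it Proof}. We first show that $H=0$ when $Y=\emptyset$ (compare [BC, Theorem 2.28]). By Lemma 3.1 on $[0,1]\times X$, we may deform $\xi$ through acyclic super bundles without changing $H$. Deform $V$ to $V|V|^{-1}$, and then deform $\nabla^{\xi_-}$ to the connection carried over from $\xi_+$ by this unitary map. Now $\be(D^{\xi_+})=\be(D^{\xi_-})$. Moreover $V$ is parallel, so $Ve^{-C_t^2}$ takes values in odd endomorphisms, and $\alpha_t=0$. Hence $H=0$.

In general, let $(\xi,V)$ and $(\xi',V')$ be two geometric direct images of $\mu$, and put $\zeta=\xi\oplus(\xi')^{\rm op}$. On a small $N_\varepsilon$, this is the sum of $\sigma\oplus\sigma^{\rm op}$ and an acyclic super bundle. On $\sigma\oplus\sigma^{\rm op}$ let
$$J=\begin{pmatrix}0&\tau^{N*}\\ \tau^{N*}&0\end{pmatrix},$$
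and let $J=0$ on the acyclic summand. On $\sigma\oplus\sigma^{\rm op}$, the endomorphism $J$ is an odd, self-adjoint, parallel involution which anticommutes with $v\oplus v$. Take a real smooth function $\chi$ with compact support in $N_\varepsilon$ and equal to $1$ on $Y$, and set
$$U=(V\oplus V')+\chi J.$$
On $\sigma\oplus\sigma^{\rm op}$ we have $U^2=|Z|^2+\chi^2$, so $U$ is invertible on all of $X$.

On this summand, with $C_t=\nabla^\zeta+t(v\oplus v)$,
$$U\,e^{-(\nabla^\zeta+tU)^2}=e^{-t^2\chi^2}\,\big((v\oplus v)+\chi J\big)\,(1-t\,d\chi\,J)\,e^{-C_t^2}.$$
Each term on the right is either off-diagonal, or diagonal with two equal entries. In both cases its supertrace on $\sigma\oplus\sigma^{\rm op}$ is zero. This is equally true for $\chi=0$, so adding $\chi J$ does not change $\alpha_t$. Therefore $\gamma^{\zeta,U}=\gamma^{\xi,V}-\gamma^{\xi',V'}$. The difference of the two values of $H$ is thus the value of $H$ for the acyclic super bundle $(\zeta,U)$ with $Y=\emptyset$, which is zero.\quad Q.E.D.

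\medskip
Fix the codimension $2l$. A {\it cycle} of dimension $d$ is a triple $(X,Y,a)$, where $X$ is a closed spin manifold of dimension $d$, $Y$ is a closed spin submanifold of codimension $2l$, and $a\in K(Y)$. It {\it bounds} if $(X,Y)$ is the boundary of a pair $(\widehat X,\widehat Y)$ as in Section 2a) such that $a$ extends to $K(\widehat Y)$. Bordism of cycles is defined accordingly.

\stm{Proposition 3.3} {\it There is a bordism invariant $H(X,Y,a)$ of odd dimensional cycles, additive in $a$, such that (3.1) equals $H(X,Y,[\mu])$. In particular $H(X,Y,0)=0$.}

\medskip
{\it Proof}. Suppose that $(X,Y)=\partial(\widehat X,\widehat Y)$ and that $\mu$ extends to a vector bundle $\widehat\mu$. The metrics and connections of $N$ and $\mu$ extend over $\widehat Y$, and the tubular neighborhood extends too [H, Chapter 4, \S6]. Choose a geometric direct image of $\widehat\mu$. By Lemma 3.2, we may compute $H$ with its restriction to $X$. So $H=0$ by Lemma 3.1.

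Apply this to a cylinder with different geometric data at its two ends. It shows that $H$ depends only on $X$, $Y$ and the isomorphism class of $\mu$. Being additive in $\mu$, it extends to a homomorphism on $K(Y)$. A class in $K(\widehat Y)$ is a difference of two bundles, so this extension vanishes on cycles which bound.\quad Q.E.D.

\sub{b). Multiplication by the Bott class}

Let $\beta=[L_1]-1\in K(S^2)$, where $L_1$ is the line bundle of degree one. For a cycle $x=(X,Y,a)$, put
$$\beta x=(X\times S^2,\ Y\times S^2,\ a\boxtimes\beta).$$

\stm{Lemma 3.4} {\it For every odd dimensional cycle $x$, one has $H(\beta x)=H(x)$.}

\medskip
{\it Proof}. Let $L$ be a Hermitian line bundle with Hermitian connection on $S^2$, and let $\tau$ be the grading of the spinors of $S^2$. The Dirac operator $D^L$ has index $\deg L$. For $M$ and $E$ as in Section 1, the Dirac operator of the Riemannian product $M\times S^2$ is
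$$D^{E\boxtimes L}=D^E\otimes\tau+1\otimes D^L.$$
It preserves $L^2(S(TM)\otimes E)\otimes\ker D^L$ and the orthogonal complement of this space. On the complement it is invertible, since its square is $(D^E)^2+(D^L)^2$, and it anticommutes with the unitary operator $1\otimes\tau\,{\rm sgn}(D^L)$. So the complement contributes nothing to $\be$. On the first space, the operator is a sum of copies of $D^E$ and of $-D^E$, whose numbers differ by the index of $D^L$. Hence
$$\be(D^{E\boxtimes L})\equiv\deg L\cdot\be(D^E).\eqno(3.2)$$

If $\xi$ is a geometric direct image of $\mu$, then $(\xi\boxtimes L,V\otimes1)$ is one of $\mu\boxtimes L$, and its current is $\gamma^{\xi,V}\wedge\ch(L,\nabla^L)$. The $\Ah$-form of $S^2$ is $1$. So the integral in (3.1) is also multiplied by $\deg L$, and
$$H(X\times S^2,Y\times S^2,[\mu\boxtimes L])=\deg L\cdot H(X,Y,[\mu]).$$
Subtracting the case of the trivial bundle from the case $L=L_1$ gives the lemma.\quad Q.E.D.

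\sub{c). The Bott class kills odd dimensional cycles}

Let $\cK=\Z\times BU$, with a base point representing $0$, so that $K(Y)=[Y,\cK]$. Let $b:\cK\wedge S^2\to\cK$ be the Bott map, which represents multiplication by $\beta$. Let $\cM_r$ be the Thom space of the universal bundle over $B{\rm Spin}(r)$. For a pointed CW complex $\mathcal X$, reduced spin bordism and reduced $K$-homology are given by
$$\widetilde\Omega_q(\mathcal X)=\varinjlim_r\pi_{q+r}(\cM_r\wedge\mathcal X),\qquad \widetilde K_q(\mathcal X)=\varinjlim_j\pi_{q+2j}(\mathcal X\wedge\cK).\eqno(3.3)$$
The first formula is the Pontryagin-Thom theorem [St]. The second is Whitehead's definition [W], the limit being taken along $b$. We also use the Thom isomorphism for spin$^c$ bundles and Poincar\'e duality for closed spin$^c$ manifolds in $K$-theory ([ABS], [Ad, Part III, \S10]).

\stm{Lemma 3.5} {\it If $G$ is a compact connected Lie group and $q$ is odd, then $K_q(BG)=0$.}

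\medskip
{\it Proof}. Every class in $K_q(BG)$ comes from a finite connected subcomplex. This subcomplex is a retract of a closed connected spin manifold $B$, namely the double of a regular neighborhood in a Euclidean space. So it suffices to show that $f_*:K_q(B)\to K_q(BG)$ is zero for every map $f:B\to BG$ from such a manifold.

Let $P\to B$ be the induced smooth principal bundle, let ${\bf T}\subset G$ be a maximal torus, and let $p:P/{\bf T}\to B$ be the projection. The vertical tangent bundle of $p$ is complex, so $P/{\bf T}$ is spin$^c$. Under Poincar\'e duality, the map $p_*$ in $K$-homology becomes the Gysin map $p_!$, which satisfies
$$p_!(p^*w)=w\cdot p_!(1),\qquad w\in K^*(B).$$
By the Riemann-Roch formula of [AH], the rank of $p_!(1)\in K(B)$ is the Todd genus of $G/{\bf T}$, which is $1$ [BH, \S22]. Classes of rank zero in $K(B)$ are nilpotent, so $p_!(1)$ is invertible. Thus $p_!$, and with it $p_*$, is surjective.

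On the other hand, $f\circ p$ factors through $B{\bf T}$. This is a product of copies of ${\bf C}P^\infty$, which has only even dimensional cells, so $K_q(B{\bf T})=0$. Hence $f_*p_*=0$, and so $f_*=0$.\quad Q.E.D.

\stm{Proposition 3.6} {\it For every cycle $x$ of odd dimension $d$, there is $j\geq0$ such that $\beta^jx$ is bordant to a cycle of the form $(X',Y',0)$.}

\medskip
{\it Proof}. For a cycle $(X,Y,a)$, the normal bundle and the class $a$ define a map $Y\to B{\rm Spin}(2l)\times\cK$. Collapsing the complement of a tubular neighborhood gives a map from $X$ to the Thom space $\cM_{2l}\wedge\cK_+$, where $\cK_+$ is $\cK$ with a disjoint base point added. By transversality, this identifies the bordism group of $d$-dimensional cycles with the spin bordism group $\Omega_d(\cM_{2l}\wedge\cK_+)$.

The base point of $\cK$ gives a subspace $\cM_{2l}\subset\cM_{2l}\wedge\cK_+$, with quotient $\cM_{2l}\wedge\cK$. Maps into this subspace correspond to cycles with $a=0$. By the exact sequence of the pair, a cycle $x$ is bordant to one with $a=0$ if and only if its image $c(x)$ in
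$$A_d=\widetilde\Omega_d(\cM_{2l}\wedge\cK)$$
is zero.

The class $c(\beta x)$ is represented by the composite
$$X\times S^2\longrightarrow\cM_{2l}\wedge\cK\wedge S^2\stackrel{1\wedge b}{\longrightarrow}\cM_{2l}\wedge\cK,$$
where the first map is the product of the collapse map of $x$ with the identity of $S^2$. So $c(\beta x)$ is the image of $c(x)$ under the homomorphism $A_d\to A_{d+2}$ given by double suspension followed by $1\wedge b$. It remains to show that the direct limit of these homomorphisms is zero.

Use both formulas in (3.3) and interchange the two limits. This is allowed because the maps in $r$ act on the first smash factor and the maps in $j$ on the last. We get
$$\varinjlim_jA_{d+2j}=\varinjlim_j\varinjlim_r\pi_{d+2j+r}(\cM_r\wedge\cM_{2l}\wedge\cK)=\varinjlim_r\widetilde K_{d+r}(\cM_r\wedge\cM_{2l}).\eqno(3.4)$$
Now $\cM_r\wedge\cM_{2l}$ is the Thom space of a spin bundle of rank $r+2l$ over $BG$, where $G={\rm Spin}(r)\times{\rm Spin}(2l)$. This group is connected for $r\geq2$. Since $d-2l$ is odd, the Thom isomorphism and Lemma 3.5 give
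$$\widetilde K_{d+r}(\cM_r\wedge\cM_{2l})\cong K_{d-2l}(BG)=0.$$
So (3.4) vanishes, and $c(\beta^jx)=0$ for large $j$.\quad Q.E.D.

\sub{d). End of the proof}

Let $x=(X,Y,[\mu])$, and choose $j$ and $(X',Y',0)$ as in Proposition 3.6. By Lemma 3.4 and Proposition 3.3,
$$H(x)=H(\beta^jx)=H(X',Y',0)=0.$$
This proves Theorem 2.2, and hence Theorem 2.3.\quad Q.E.D.

\stm{Remark 3.7} One cannot always take $j=0$ in Proposition 3.6. Let $Y$ be the circle with its nonbounding spin structure, embedded in a sphere, and let $a=1$. The class of $Y$ in $\Omega_1=\Z/2$, with each component weighted by the rank of $a$, is a bordism invariant of cycles. It is nonzero here, and zero whenever $a=0$.

\stm{Remark 3.8} The spectrum of the Dirac operator entered the proof only through (1.2), (3.2), and the behavior of $\be$ under isomorphisms, direct sums, disjoint unions and reversal of orientation. Any $\R/\Z$-valued invariant with these properties therefore satisfies (2.8). So these properties characterize $\be$ mod $\Z$.

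\head{References}

\rf{A} M. F. Atiyah, Bott periodicity and the index of elliptic operators. {\it Quart. J. Math. Oxford} 19 (1968), 113-140.

\rf{ABS} M. F. Atiyah, R. Bott and A. Shapiro, Clifford modules. {\it Topology} 3, Suppl. 1 (1964), 3-38.

\rf{Ad} J. F. Adams, {\it Stable Homotopy and Generalised Homology}. University of Chicago Press, 1974.

\rf{AH} M. F. Atiyah and F. Hirzebruch, Riemann-Roch theorems for differentiable manifolds. {\it Bull. Amer. Math. Soc.} 65 (1959), 276-281.

\rf{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I. {\it Math. Proc. Cambridge Philos. Soc.} 77 (1975), 43-69.

\rf{BC} J.-M. Bismut and J. Cheeger, $\eta$-invariants and their adiabatic limits. {\it J. Amer. Math. Soc.} 2 (1989), 33-70.

\rf{BH} A. Borel and F. Hirzebruch, Characteristic classes and homogeneous spaces II. {\it Amer. J. Math.} 81 (1959), 315-382.

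\rf{BL} J.-M. Bismut and G. Lebeau, Complex immersions and Quillen metrics. {\it Publ. Math. IHES} 74 (1991), 1-297.

\rf{Bu} U. Bunke, On the topological contents of $\eta$-invariants. arXiv:1103.4217.

\rf{BZ} J.-M. Bismut and W. Zhang, Real embeddings and eta invariants. {\it Math. Ann.} 295 (1993), 661-684.

\rf{CF} P. E. Conner and E. E. Floyd, {\it The Relation of Cobordism to $K$-Theories}. Lecture Notes in Math. 28, Springer, 1966.

\rf{FL} D. S. Freed and J. Lott, An index theorem in differential $K$-theory. {\it Geom. Topol.} 14 (2010), 903-966.

\rf{FM} D. S. Freed and R. B. Melrose, A mod $k$ index theorem. {\it Invent. Math.} 107 (1992), 283-299.

\rf{FXZ} H. Feng, G. Xu and W. Zhang, Real embeddings, $\eta$-invariant and Chern-Simons current. arXiv:0707.4219.

\rf{H} M. W. Hirsch, {\it Differential Topology}. Springer, 1976.

\rf{HH} M. J. Hopkins and M. A. Hovey, Spin cobordism determines real $K$-theory. {\it Math. Z.} 210 (1992), 181-196.

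\rf{K} K. R. Klonoff, {\it An index theorem in differential $K$-theory}. Thesis, University of Texas at Austin, 2008.

\rf{L} B. Liu, Real embedding and equivariant eta forms. arXiv:1706.07121.

\rf{MQ} V. Mathai and D. Quillen, Superconnections, Thom classes, and equivariant differential forms. {\it Topology} 25 (1986), 85-110.

\rf{P} R. S. Palais, {\it Seminar on the Atiyah-Singer Index Theorem}. Ann. of Math. Studies 57, Princeton University Press, 1965.

\rf{Q} D. Quillen, Superconnections and the Chern character. {\it Topology} 24 (1985), 89-95.

\rf{SS} J. Simons and D. Sullivan, Characters for complex bundles and their connections. arXiv:1803.07129.

\rf{St} R. E. Stong, {\it Notes on Cobordism Theory}. Princeton University Press, 1968.

\rf{W} G. W. Whitehead, Generalized homology theories. {\it Trans. Amer. Math. Soc.} 102 (1962), 227-283.

\rf{Z} W. Zhang, $\eta$-invariant and Chern-Simons current. arXiv:math/0307120 (2003).

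\end{document}
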